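\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cF{\mathcal{F}}
\def\p{\partial}

\begin{document}

\begin{center}
{\Large\textsc{Existence, stability and shock structure\\ of sudden singularities in $f(R)$ gravity}}\\[10pt]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\noindent\textbf{Abstract.} We construct smooth solutions without symmetry in which the pressure diverges like $t^{n-4}$, for every $n\in(2,4)$ and every $f(R)$ theory with $f'>0$, $f''\neq0$. The fluid has no equation of state and the data on the singular hypersurface are arbitrary. In the known range $3<n<4$ the density stays finite and the singularity is nonlinearly stable in Sobolev spaces. For $2<n\le3$ the pressure is not integrable, and the density stays finite exactly when the singular hypersurface is maximal. This gives a new family of sudden singularities, whose Weyl curvature generically diverges and which are not sudden in the Einstein frame. The bound $n>2$ is sharp. The generic solution is never of class $C^3$, and so lies outside the series previously used to describe it.

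\section{Introduction}
At a sudden singularity the pressure blows up in finite time while the metric, the expansion rate and the density have finite limits. Barrow \cite{b1} isolated this behaviour in Friedmann universes obeying the strong energy condition, following an example in \cite{bgt}. In general relativity geodesics can be continued through such singularities \cite{bc13}. Their linear perturbations were analysed in \cite{lip}, and anisotropic versions in \cite{tsa}.

Their generality has been tested by function counting \cite{lk}, in which the free coefficients of a formal series are compared with the free data of the Cauchy problem. This was carried out for general relativity in \cite{bct} and for Brans--Dicke theory in \cite{bct1}.

In $f(R)$ gravity, Barrow \cite{b2} found sudden singularities when the Friedmann scale factor contains a term $t^n$ with $3<n<4$, the singularity being at $t=0$. For $f=R+\epsilon R^2$, Antoniadis, Cotsakis and Trachilis \cite{act} proposed the inhomogeneous synchronous metric with spatial part
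\be\label{series}
\gamma_{ij}=a_{ij}+b_{ij}t+c_{ij}t^2+d_{ij}t^3+e_{ij}t^n+O(t^4),\qquad 3<n<4 .
\ee
They counted eleven free functions, interpreted the singularity as a shock wave in both conformal frames, and expected the same for other $f$. Their analysis is formal. The regular Cauchy problem of the theory has been studied rigorously \cite{lm}, but we know of no existence or nonlinear stability theorem for its sudden singularities without symmetry.

Here we prove such theorems for general $f$, with no assumption of analyticity or near-isotropy. We also enlarge the range of exponents to $2<n<4$, show that it cannot be extended below $2$, and identify $n=3$ as the threshold for stability of a finite density. The number eleven turns out to be right, but the solutions which realise it contain powers $t^{n-1}$ and $t^{6-n}$ that are absent from (\ref{series}).

Two known techniques are used. Correcting an approximate solution of infinite order by singular energy estimates is the smooth Fuchsian method \cite{ren,bl,abil}. Interpolating between a singular high-order estimate and an integrable low-order one comes from the theory of stable big bang formation \cite{rs,frs}, and our stability statement has the background-free form of \cite{opr}. What makes them applicable is that prescribing the scalar curvature gives the field equations two complementary forms.

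Section 2 constructs the Jordan frame solutions and Section 3 proves their stability. Section 4 treats the conformal frame, Section 5 the shock structure, and Section 6 the scope of the results. We set $8\pi G=1$ and use the signature $(-+++)$. The singularity is approached as $t\downarrow0$; reversing the time orientation makes it a future singularity.

\section{Jordan frame sudden singularity}
\subsection{Setting}
Let $f$ be smooth on an open interval where $f'>0$ and $f''\neq0$, and let $I$ be the range of $f'$. We write $\phi=f'(R)$, $R=r(\phi)$ and $F(\phi)=f(r(\phi))$, so that $F'=\phi r'$. With $w=\rho+p$, the field equations are
\be\label{field}
\begin{gathered}
\cG_{ab}:=\phi R_{ab}-\tfrac12Fg_{ab}-\nabla_a\nabla_b\phi+g_{ab}\Box\phi=T_{ab},\qquad R=r(\phi),\\
T_{ab}=wu_au_b+pg_{ab},\qquad u^au_a=-1 .
\end{gathered}
\ee
For any metric and any function $\phi$, the Bianchi identity gives
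\be\label{bianchi}
\nabla^a\cG_{ab}=\tfrac12\phi\,\nabla_b\big(R-r(\phi)\big).
\ee

Fix a closed connected Riemannian 3-manifold $(\Sigma,\hat\gamma)$, and let $\hat\nabla$ be the connection of $-dt^2+\hat\gamma$. Spatial derivatives $\p_i$ are taken with $\hat\nabla$, and function space norms with $dt^2+\hat\gamma$. We impose the wave gauge
\be\label{gauge}
Z^c:=g^{ab}(\Gamma^c_{ab}-\hat\Gamma^c_{ab})=0
\ee
on the metric $g=-N^2dt^2+\gamma_{ij}(dx^i+X^idt)(dx^j+X^jdt)$, where $N>|X|_\gamma$. The slices have unit normal $\nu=N^{-1}(\p_t-X)$ and second fundamental form $k=\frac12\mathcal L_\nu\gamma$, with trace $\theta$ and trace-free part $\sigma$. The symbols $D,\Delta,\bar\Gamma,\bar R_{ij}$ refer to $\gamma$, and ${}^\circ$ denotes a trace-free part. We put $Y=(N,X,\gamma,k)$ and $\psi=\nu(\phi)$.

A smooth field $A$ on $(0,t_*]\times\Sigma$ belongs to $\cO^a$ if $(t\p_t)^j\p^\alpha A=O(t^a)$ uniformly on $\Sigma$, for all $j,\alpha$. We set $\cO^\infty=\bigcap_a\cO^a$. A function $G(t,x,y)$ has \emph{order $a$} if all $(t\p_t)^j\p_x^\alpha\p_y^\beta G$ are $O(t^a)$ uniformly for $y$ in compact subsets of its domain.

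Without an equation of state, one scalar function on spacetime must be specified. In \cite{b2} it is the scale factor. We specify the scalar curvature, or equivalently $\phi(t,x)$. Let
\[
s=4-n\in(0,2).
\]
We call $\phi$ \emph{admissible} if it takes values in a compact subset of $I$ and
\be\label{adm}
\ddot\phi=-t^{-s}\Pi,\qquad \Pi\in\cO^0,\qquad \Pi\to\Pi_0(x)\neq0\ \text{ uniformly as } t\to0 .
\ee
Interpolation then gives $t\p_t\Pi\to0$. The basic example is
\be\label{model}
\phi=\phi_0(x)+\phi_1(x)\,t-\frac{\Pi_0(x)\,t^{2-s}}{(1-s)(2-s)},
\ee
with last term $-\Pi_0\,t\log t$ when $s=1$. Put $\delta=\min(1,2-s)$ for $s\ne1$, and $\delta=3/4$ for $s=1$. Integrating (\ref{adm}) gives $\dot\phi\in\cO^{\delta-1}$ and $\phi-\phi_0\in\cO^\delta$, where $\phi_0=\lim_{t\to0}\phi$. Note that $s+\delta-1>0$ and $s+2\delta-2>0$.

\begin{theorem}\label{exist}
Let $\phi$ be admissible and let $Y_0=(N_0,X_0,\gamma_0,k_0)$ be smooth on $\Sigma$, with $\gamma_0$ Riemannian and $N_0>|X_0|_{\gamma_0}$. On some $(0,t_*]\times\Sigma$ there is a unique smooth solution of (\ref{field}), (\ref{gauge}) with $Y-Y_0\in\cO^\delta$. For fixed small $t>0$, the map $Y_0\mapsto Y(t)$ is continuous in the $C^\infty$ topology.
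\end{theorem}

No constraint is imposed on $Y_0$. Barrow's solutions, on compact spatial sections, are the case $N=a^3$, $X=0$, $\gamma=a^2\hat\gamma$, provided $R$ at the singularity lies in the interval chosen for $f$.

We use the Moser and Gagliardo--Nirenberg inequalities and the following standard fact \cite[Chs.~13, 16]{tay}. A quasilinear symmetric hyperbolic system on a closed manifold has a unique smooth local solution for smooth data. The solution persists while it stays in a compact subset of the state space and has bounded $C^1$ norm.

\subsection{Two forms of the field equations}
The first form has coefficients integrable in time, but loses spatial derivatives. By the Gauss and Codazzi equations, $E=T(\nu,\nu)$ and $J_i=-T(\nu,\p_i)$ must equal
\be\label{EJ}
\begin{aligned}
E&=\tfrac12\phi(\bar R+\theta^2-|k|^2)-\tfrac12(\phi r-F)-\Delta\phi+\theta\psi,\\
J_i&=-\phi(D^jk_{ij}-D_i\theta)+D_i\psi-k_i{}^jD_j\phi .
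\end{aligned}
\ee
Put $\hat\Box\phi=g^{ab}\hat\nabla_a\hat\nabla_b\phi=\Box\phi+Z^c\p_c\phi$. In the gauge (\ref{gauge}), the trace of (\ref{field}) is
\be\label{trace}
p=\tfrac14w+q,\qquad q:=\tfrac34\hat\Box\phi+\tfrac14\phi r-\tfrac12F .
\ee
The function $q$ contains no derivative of the metric.

Write $u=(\nu+v)/\sqrt{1-|v|^2}$ with $v$ spatial, and $z=w/(1-|v|^2)$. Then
\be\label{fluid}
v=\frac Jz,\qquad p=z-E,\qquad \rho=E-\frac{|J|^2}{z},\qquad T_{ij}=\frac{J_iJ_j}{z}+p\gamma_{ij}.
\ee
With $B=E+q$, equation (\ref{trace}) becomes $3z^2-4Bz+|J|^2=0$.

As functions of the spatial 2-jet of $Y$, both $E$ and $J$ have order $\delta-1$. Also $t^sB-\frac34N^{-2}\Pi$ has order $s+\delta-1>0$. Hence, on a compact set of 2-jets and for small $t$, we have $B\neq0$ and $|J|/|B|$ small. The value $z=0$ is excluded, since it would force $w=B=0$. The two roots have product $|J|^2/3$, so only the one of larger modulus gives $|v|<1$:
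\be\label{z}
z=\frac{2B}{3}\Big(1+\sqrt{1-\frac{3|J|^2}{4B^2}}\Big).
\ee
It follows that $t^sz-N^{-2}\Pi$ and $v$ have order $s+\delta-1$, and that $J\otimes J/z$ has order $s+2\delta-2$. Both orders are positive.

The trace-free spatial part of (\ref{field}) fixes that of the spacetime Ricci tensor:
\be\label{ric}
\mathring R_{ij}=\phi^{-1}\big(D_iD_j\phi-\psi k_{ij}+J_iJ_j/z\big)^\circ .
\ee
The Gauss equation and $R=r$ give $\gamma^{ij}R_{ij}=\frac12(\bar R+\theta^2-|k|^2+r)$. The gauge condition and the usual $3+1$ evolution equations therefore read
\be\label{I}
\begin{aligned}
(\p_t-X^j\p_j)N&=N^2\theta,\\
(\p_t-X^j\p_j)X^i&=-ND^iN+N^2\gamma^{jl}(\bar\Gamma^i_{jl}-\hat\Gamma^i_{jl}),\\
(\p_t-\mathcal L_X)\gamma_{ij}&=2Nk_{ij},\\
(\p_t-\mathcal L_X)k_{ij}&=D_iD_jN+N\big[2k_{il}k^l{}_j-\theta k_{ij}-\bar R_{ij}+\mathring R_{ij}\\
&\hspace{3.1cm}+\tfrac16(\bar R+\theta^2-|k|^2+r)\gamma_{ij}\big],
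\end{aligned}
\ee
with $\mathring R_{ij}$ replaced by the right side of (\ref{ric}). We abbreviate this as $\p_tY=\cF[Y]$. Here $\cF$ is a function of $(t,x)$ and the spatial 2-jet of $Y$, \emph{of order $\delta-1$}. The pressure, which need not be integrable, has dropped out.

Conversely, let $Y$ solve (\ref{I}), and define the fluid by (\ref{EJ}), (\ref{fluid}) and (\ref{z}). The first three equations give $Z=0$, and the trace of the fourth gives $R=r$. The normal components of $\cG-T$ then vanish by (\ref{EJ}), its trace-free spatial part by (\ref{I}), and its trace by (\ref{trace}). So (\ref{field}) holds. If $Y\in\cO^0$ solves (\ref{I}) only modulo $\cO^\infty$, the same identities give
\be\label{flat}
Z,\quad R-r,\quad \cG-T\ \in\cO^\infty .
\ee

The second form loses no derivatives, but has coefficients of size $1/t$. With $p$ defined by (\ref{trace}), consider the reduced equations for $(g,w,u)$,
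\be\label{red}
\phi\big(R_{ab}-\nabla_{(a}Z_{b)}\big)-\tfrac12Fg_{ab}-\nabla_a\nabla_b\phi+g_{ab}\hat\Box\phi=T_{ab},\qquad\nabla^aT_{ab}=0 .
\ee
We take as unknown
\[
V=(g,P,\zeta),\qquad P_c=t\hat\nabla_cg,\qquad \zeta_a=|t^sw|^{-1/4}u_a,
\]
where $w$ has the sign $\varsigma$ of $\Pi_0$. The state space is defined by $N>|X|_\gamma$ and by $\zeta$ being timelike with $\zeta^0>0$. On it $g^{00}<0$ and $(g^{ij})$ is positive definite.

The expression $R_{ab}-\nabla_{(a}Z_{b)}$ equals $-\frac12g^{cd}\hat\nabla_c\hat\nabla_dg_{ab}$ plus terms at most quadratic in $\hat\nabla g$. Since $s<2$, the first equation in (\ref{red}) gives
\be\label{wave}
\begin{gathered}
\p_tg=t^{-1}P_0,\qquad g^{ij}(\p_tP_j-\p_jP_0)=t^{-1}g^{ij}P_j,\\
-g^{00}\p_tP_0-2g^{0i}\p_iP_0-g^{ij}\p_iP_j=t^{-1}G_1(t,x,V),
\end{gathered}
\ee
with $G_1$ of order zero. These equations imply $\p_t(t^{-1}P_j-\p_jg)=0$.

For the fluid, put $|\zeta|^2=-\zeta^a\zeta_a$. Then
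\[
T^{ab}=\varsigma t^{-s}S^{ab}+qg^{ab},\qquad S^{ab}=|\zeta|^{-6}\zeta^a\zeta^b+\tfrac14|\zeta|^{-4}g^{ab}.
\]
This is a radiation fluid with a source, and $\zeta$ is its usual symmetrizing variable \cite{rug}. Its conservation law is
\be\label{euler}
M^{abc}\nabla_a\zeta_c=st^{-1}S^{0b}-\varsigma t^s\nabla^bq,
\ee
where
\[
M^{abc}=\frac{\p S^{ab}}{\p\zeta_c}=|\zeta|^{-5}\big(g^{ab}u^c+g^{bc}u^a+g^{ca}u^b+6u^au^bu^c\big)
\]
is totally symmetric. In the rest frame of $u$ let $dt=(\xi_0,\vec\xi\,)$, so that $\xi_0>|\vec\xi\,|$. For $\eta\neq0$,
\[
|\zeta|^5M^{0bc}\eta_b\eta_c=\xi_0(3\eta_0^2+|\vec\eta\,|^2)+2\eta_0\,\vec\xi\cdot\vec\eta>0 .
\]
Moreover $q(t,x,g)$ has order $-s$. Hence $t^s\nabla q$, like the Christoffel terms in (\ref{euler}), is $t^{-1}$ times a function of $V$ of order zero. Together, (\ref{wave}) and (\ref{euler}) form a symmetric hyperbolic system
\be\label{II}
A^0(x,V)\p_tV+A^i(x,V)\p_iV=t^{-1}G(t,x,V),\qquad G\text{ of order zero}.
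\ee

It remains to see how the gauge propagates. Put $h=Z^c\p_c\phi$. A solution of (\ref{red}) satisfies
\be\label{defect}
\cG_{ab}-T_{ab}=\phi\nabla_{(a}Z_{b)}-hg_{ab},\qquad R-r=\nabla^aZ_a-h/\phi ,
\ee
the second relation being the trace of the first. Taking the divergence and using (\ref{bianchi}), we find
\be\label{Zeq}
\Box Z_b+R_{bc}Z^c+2\phi^{-1}\nabla^a\phi\,\nabla_{(a}Z_{b)}-2\phi^{-1}\nabla_bh+\nabla_b(h/\phi)=0 .
\ee
This is a linear homogeneous wave equation for $Z$. When $Z=0$, (\ref{defect}) is (\ref{field}).

\subsection{Existence}
\begin{lemma}\label{fuchs}
Let $V_*\in\cO^0$ take values in a compact subset of the state space and solve (\ref{II}) modulo $\cO^\infty$. Near $t=0$, (\ref{II}) has exactly one solution with $V-V_*\in\cO^\infty$.
\end{lemma}

\begin{proof}
Put $a^i=(A^0)^{-1}A^i$. The difference $W=V-V_*$ obeys
\[
\p_tW+a^i(x,V)\p_iW=t^{-1}L(t,x,W)W+\Xi ,
\]
where $\Xi\in\cO^\infty$ and $L$ has order zero for small $W$. Let
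\[
e_\ell^2=\sum_{j\le\ell}\int_\Sigma A^0(x,V)(\p^jW,\p^jW),\qquad \ell\ge3 .
\]
While $\|W\|_{C^1}$ is below a small fixed number $\eta$, we have $|\p_tA^0|\le C/t$ and $|\p_iA^i|\le C$. Integration by parts and the Moser inequalities then give
\[
\dot e_\ell\le C_\ell t^{-1}e_\ell+C_\ell\|\Xi\|_{H^\ell}.
\]
Solve the equation with $W(t_m)=0$, where $t_m\downarrow0$. For every $M$,
\[
e_\ell(t)\le C_\ell\int_{t_m}^t(t/\tau)^{C_\ell}\|\Xi(\tau)\|_{H^\ell}\,d\tau\le C_{\ell,M}t^M,
\]
with constants independent of $m$. The case $\ell=3$, $M=1$ keeps $\|W\|_{C^1}<\eta$ up to a time $t_*$ independent of $m$. The equation bounds all time derivatives as well. By Arzel\`a--Ascoli, a subsequence converges to a solution with $W\in\cO^\infty$.

The $L^2$ energy $e$ of the difference of two such solutions satisfies $\dot e\le Ce/t$. Thus $t^{-C}e$ is non-increasing. It tends to zero as $t\to0$, so $e=0$.
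\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Since $\cF$ has order $\delta-1$, for $Y,Y'\in Y_0+\cO^\delta$ and $a>0$ we have
\be\label{gain}
Y-Y'\in\cO^a\quad\Longrightarrow\quad\int_0^t\big(\cF[Y]-\cF[Y']\big)\,d\tau\in\cO^{a+\delta}.
\ee
Define $Y^{(0)}=Y_0$ and $Y^{(m+1)}=Y_0+\int_0^t\cF[Y^{(m)}]\,d\tau$, each near $t=0$. By induction, $Y^{(m+1)}-Y^{(m)}\in\cO^{(m+1)\delta}$.

Take a cut-off $\chi$ equal to one near zero, and set
\[
Y_*=Y_0+\sum_{m\ge0}\chi(t/\tau_m)\big(Y^{(m+1)}-Y^{(m)}\big).
\]
We choose $\tau_m\downarrow0$ so fast that the $m$-th term and its derivatives $(t\p_t)^j\p^\alpha$ with $j+|\alpha|\le m$ are bounded by $2^{-m}t^{m\delta}$. Then $Y_*-Y^{(m)}\in\cO^{m\delta}$ for every $m$. Hence $Y_*-Y_0\in\cO^\delta$, and $Y_*$ solves (\ref{I}) modulo $\cO^\infty$.

Define the fluid from $Y_*$ by (\ref{fluid}) and (\ref{z}). By (\ref{flat}) and (\ref{bianchi}), the equations (\ref{red}) hold modulo $\cO^\infty$. Since $t^sw\to\Pi_0/N_0^2$ and $v\to0$, the corresponding $V_*$ satisfies the hypotheses of Lemma \ref{fuchs}. Let $V$ be the resulting exact solution.

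The field $t^{-1}P_j-\p_jg$ is independent of $t$ and lies in $\cO^\infty$, so it vanishes. Thus (\ref{red}) holds, and $Z\in\cO^\infty$. In (\ref{Zeq}) the coefficients of $\hat\nabla Z$ are $O(t^{-1})$ and those of $Z$ are $O(t^{-2})$. Therefore $(Z,t\hat\nabla Z)$ obeys a linear homogeneous system of the form (\ref{wave}). The last paragraph of the proof of Lemma \ref{fuchs} gives $Z=0$, which proves existence.

Two solutions with the same $Y_0$ both satisfy (\ref{I}), so repeated use of (\ref{gain}) shows that they differ by an element of $\cO^\infty$. Their fields $V$ are functions of order zero of the 2-jet of $Y$, and so also differ by an element of $\cO^\infty$. They coincide by Lemma \ref{fuchs}.

Finally, all choices and bounds above are uniform along a sequence of data converging in $C^\infty$. Every subsequence of the solutions therefore has a further subsequence converging smoothly on $t>0$ to a solution with the limiting data. Uniqueness gives continuity.
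\end{proof}

\subsection{Pressure, density and free functions}
\begin{theorem}\label{dens}
The solutions of Theorem \ref{exist} satisfy, uniformly on $\Sigma$,
\be\label{rho}
t^sp\to p_0:=\Pi_0/N_0^2,\qquad v\to0,\qquad \rho=\theta_0\psi+\rho_*+o(1),
\ee
where $\rho_*$ is the value at $t=0$ of $\frac12\phi(\bar R+\theta^2-|k|^2)-\frac12(\phi r-F)-\Delta\phi$. If $3<n<4$, the density has a finite limit everywhere. If $2<n\le3$, it has a finite limit at $x$ if and only if $\theta_0(x)=0$.
\end{theorem}

\begin{proof}
The limits of $t^sp$ and $v$ follow from (\ref{fluid}) and (\ref{z}), and so does $\rho-E\to0$. The term $\mathring R_{ij}$ drops out of the trace of (\ref{I}), so $\p_t\theta$ is bounded. Hence $(\theta-\theta_0)\psi=O(t^\delta)$, and (\ref{EJ}) gives the formula for $\rho$. By (\ref{adm}), $\psi$ converges when $s<1$. When $s\ge1$, we have $\psi\sim N_0^{-1}\Pi_0\int_t^1\tau^{-s}d\tau$, which diverges.
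\end{proof}

Take $N_0=1$, $X_0=0$ and $\phi$ as in (\ref{model}). The data $\gamma_0,k_0,\phi_0,\phi_1,\Pi_0$ are $6+6+3=15$ functions, restricted only by inequalities. Subtracting four for coordinate changes, as is done in \cite{bct,act}, leaves eleven. For $3<n<4$, every choice is realised by an exact solution with a sudden singularity. Since data on a coordinate ball can be extended to a torus, the corresponding local statement also holds.

For $2<n\le3$, the single condition $\theta_0=0$ gives a new family of sudden singularities, with ten free functions and non-integrable pressure. The range $n>3$ was obtained in \cite{b2} by requiring $\dot R$ to be finite. By (\ref{EJ}), only its product with the expansion has to be finite.

This family contains examples with positive density. Let $\gamma_0$ be a small round sphere, $\phi_0$ constant, $k_0$ small and trace-free, and $\Pi_0>0$. Then $\rho\to\rho_*>0$ and $p\to+\infty$, so the fluid obeys the weak and strong energy conditions near the singularity.

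Faster blow-up is impossible in this regime, whether or not $\phi$ is admissible.

\begin{proposition}\label{sharp}
Consider a solution of (\ref{field}) in synchronous coordinates. Along a line $x=\mathrm{const.}$, $0<t\le t_*$, suppose that $|k|$, $\bar R$ and $\Delta\phi$ are bounded, that $\phi$ stays in a compact subset of $I$, and that $p$ and $\rho+p$ have one common sign $\varsigma$. Then $\int_0^{t_*}t|p|\,dt<\infty$. In particular, $p\sim p_0t^{n-4}$ with $p_0\neq0$ requires $n>2$.
\end{proposition}

\begin{proof}
The spatial trace of (\ref{field}) is $3p+z|v|^2=-3\ddot\phi-2\theta\dot\phi+O(1)$, and $z$ has sign $\varsigma$. Put $m=\exp(\frac23\int_0^t\theta)$, which is bounded above and away from zero. Then $m|p|\le-\varsigma\,\p_t(m\dot\phi)+C$. Multiply by $\int_0^tm^{-1}$, which is comparable to $t$, and integrate by parts:
\[
\int_\tau^{t_*}t|p|\,dt\le C\big(1+\tau|\dot\phi(\tau)|+|\phi(t_*)-\phi(\tau)|\big).
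\]
Because $\phi$ is bounded, $\liminf_{\tau\to0}\tau|\dot\phi(\tau)|=0$. The claim follows.
\end{proof}

\section{Nonlinear stability}
We now give data on a regular slice and evolve towards the singularity. The data $Y(t_0)$ are unconstrained, since (\ref{EJ}), (\ref{fluid}) and (\ref{z}) determine the initial fluid from them.

\begin{theorem}\label{stab}
Let $\phi$ be admissible, let $\mathcal K$ be a compact set of allowed values of $Y$, and let $\Lambda>0$. There is an integer $\ell$, and for each $\Lambda'$ a time $t_*>0$, with the following property. If $t_0\le t_*$ and $Y(t_0)$ is smooth, takes values in $\mathcal K$, and satisfies
\[
\|Y(t_0)\|_{C^3}\le\Lambda,\qquad\|Y(t_0)\|_{H^{\ell+2}}\le\Lambda',
\]
then the solution of (\ref{field}), (\ref{gauge}) exists on all of $(0,t_0]\times\Sigma$. It is the solution of Theorem \ref{exist} for some smooth $Y_0$.
\end{theorem}

\begin{proof}
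\emph{The gauge.} Determine $\p_tg$ at $t_0$ from the first three equations of (\ref{I}), so that $Z=0$ there, and solve (\ref{II}). On the initial slice, (\ref{EJ}) says that
\[
(\cG-T)(\nu,\p_i)=0,\qquad(\cG-T)(\nu,\nu)+\tfrac12\phi(R-r)=0 .
\]
By (\ref{defect}), the left sides equal $\frac12\phi(\nabla_\nu Z)(\p_i)$ and $\frac12\phi(\nabla_\nu Z)(\nu)$. So $\nabla Z=0$ initially, and (\ref{Zeq}) gives $Z=0$ throughout.

\emph{The bootstrap assumption.} Suppose that on $(t_1,t_0]$
\be\label{boot}
\|Y(t)-Y(t_0)\|_{C^3}\le\eta,
\ee
where $\eta\le1$ is so small that $Y$ stays in a fixed compact set of allowed values. For small $t_*$, the system (\ref{I}) then holds, and $V$ is a function of order zero of the 2-jet of $Y$. Hence $V$ stays in a compact subset of the state space and is bounded in $C^1$. These bounds depend only on $\phi,\mathcal K,\Lambda$.

\emph{The high-order estimate.} Let $\ell\ge3$ be arbitrary and put $G'=(A^0)^{-1}G$. Multiplying (\ref{II}) by $(A^0)^{-1}$ and differentiating $\ell$ times gives
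\[
\p_t\p^\ell V+a^i\p_i\p^\ell V=t^{-1}(\p_VG')\,\p^\ell V+t^{-1}\mathcal R_1+\mathcal R_2 .
\]
The commutator $\mathcal R_2$ has $L^2$ norm at most $C_\ell(1+\|V\|_{H^\ell})$. Each term of $\mathcal R_1$ is a bounded coefficient times a product of derivatives of $\p V$, of total order at most $\ell-2$. As $\p V$ is bounded, the Gagliardo--Nirenberg inequalities give
\[
\|\mathcal R_1\|_{L^2}\le C_\ell(1+\|V\|_{H^{\ell-1}})\le\|\p^\ell V\|_{L^2}+C_\ell' .
\]
The bounds for $\p_VG'$, $t\p_tA^0$, $\p_iA^i$ and $(A^0)^{\pm1}$ do not involve $\ell$. Therefore $\mathcal E=1+\int_\Sigma A^0(\p^\ell V,\p^\ell V)$ satisfies
\[
|\dot{\mathcal E}|\le\Big(\frac{2C_*}{t}+C_\ell\Big)\mathcal E+\frac{C_\ell}{t},
\]
with $C_*\ge1$ \emph{independent of $\ell$}. Gronwall's inequality yields $\mathcal E(t)\le C_\ell\,t^{-2C_*}\mathcal E(t_0)$. Since $tY$ is a function of $V$ of order zero, the Moser inequalities give
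\be\label{high}
\|Y(t)\|_{H^\ell}\le C_\ell\,t^{-C_*-1}\big(1+\|Y(t_0)\|_{H^{\ell+2}}\big).
\ee

\emph{The low-order estimate.} Given $j\ge3$, choose $\ell\ge2(j+4)(C_*+1)/\delta$. Sobolev embedding, interpolation and (\ref{high}) give
\[
\|Y\|_{C^{j+2}}\le C\|Y\|_{L^2}^{1-(j+4)/\ell}\,\|Y\|_{H^\ell}^{(j+4)/\ell}\le Ct^{-\delta/2}.
\]
The 2-jet of $Y$ stays in a compact set and $\cF$ has order $\delta-1$. Consequently
\be\label{low}
\|\p_tY\|_{C^j}\le Ct^{\delta-1}\big(1+\|Y\|_{C^{j+2}}\big)\le Ct^{\delta/2-1}.
\ee
Fix the $\ell$ of the theorem by taking $j=3$. The constant in (\ref{low}) then depends only on $\phi,\mathcal K,\Lambda,\Lambda'$. Integration gives $\|Y(t)-Y(t_0)\|_{C^3}\le Ct_0^{\delta/2}<\eta/2$ when $t_*$ is small. This improves (\ref{boot}), and the continuation criterion shows that the solution reaches every $t>0$.

\emph{The limit.} The data are smooth, so (\ref{low}) now holds for every $j$, with constants depending on $j$ and on the data. Hence $Y$ converges in $C^\infty$ to some $Y_0$. Substituting this into (\ref{I}) gives $\p_tY=O(t^{\delta-1})$ in every $C^j$. Applying $t\p_t$ repeatedly to (\ref{I}) gives $Y-Y_0\in\cO^\delta$.
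\end{proof}

The constants $\ell$ and $t_*$ depend on $\phi$ only through a compact set containing its range, a lower bound for $|\Pi|$, and finitely many $\cO^0$ seminorms of $\phi$, $t^{1-\delta}\dot\phi$ and $\Pi$. So $\phi$, including its Cauchy data, may be perturbed along with $Y(t_0)$.

\begin{corollary}\label{cor}
Consider a solution of Theorem \ref{exist} with finite limiting density. There is an $\ell$ such that, for every sufficiently small $t_0$, all smooth data close to $Y(t_0)$ in $H^{\ell+2}$ develop a pressure singularity with the same exponent at $t=0$. If $3<n<4$, all these solutions have finite limiting density. If $2<n\le3$, there are data arbitrarily close to $Y(t_0)$ in $C^\infty$ whose density diverges everywhere on $t=0$.
\end{corollary}

\begin{proof}
The given solution is bounded in every spatial norm as $t\to0$. It therefore satisfies the hypotheses of Theorem \ref{stab} with room to spare, and the first two claims follow from Theorem \ref{dens}. For the last, $\theta_0=0$. Replace $k_0$ by $k_0+\eta\gamma_0$ with small $\eta\neq0$, and use Theorem \ref{dens} and the continuity in Theorem \ref{exist}.
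\end{proof}

Thus the sudden singularity is nonlinearly stable exactly when $n>3$. This includes Barrow's Friedmann solutions.

\section{Conformal frame sudden singularity}
Under the standard transformation $\tilde g=\phi g$ \cite{bc88}, the equations become those of general relativity with two coupled sources. One is the scalar field $\sqrt{3/2}\,\log\phi$, with potential $U=(\phi r-F)/2\phi^2$. The other is a fluid with $\tilde\rho=\rho/\phi^2$ and $\tilde p=p/\phi^2$. Since $\phi$ is bounded above and away from zero, the existence and stability theorems carry over with the same free data.

The scalar field equation is the trace of (\ref{field}):
\be\label{scalar}
3\,\tilde\Box\log\phi=2\phi\,U'(\phi)+3\tilde p-\tilde\rho .
\ee
The fluid term is what supports the singular part of $\phi$. It is absent from the scalar equation used in \cite{act}, which is why that part is found to vanish there.

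The slices have expansion
\[
\tilde\theta=\phi^{-1/2}\big(\theta+\tfrac32\psi/\phi\big),
\]
and $\nu(\psi)\sim-p$ by (\ref{adm}) and (\ref{rho}). For $3<n<4$, $\tilde\theta$ and $\tilde\rho$ have finite limits, while $\tilde\nu(\tilde\theta)\sim-\frac32\tilde p$ diverges. The singularity is then sudden in both frames.

For $2<n\le3$, both $\tilde\theta$ and the scalar kinetic energy $\frac34\psi^2/\phi^3$ diverge, even when $\theta_0=0$. The metric $\tilde g$ still has a non-degenerate limit. This is the inhomogeneous analogue of a type III singularity \cite{not}. The agreement between the frames noted in \cite{act} therefore holds exactly for $n>3$.

\section{Shock waves}
By the first three equations of (\ref{I}), $g$ is $C^1$ up to $t=0$. The Gauss and Codazzi equations express the Riemann tensor through $\mathring R_{ij}$, $r(\phi)$ and spatial derivatives of $Y$. By (\ref{ric}), its components are $O(1+|\psi|)$, and hence integrable in $t$.

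The connection is bounded, so along a causal geodesic parallel frames are bounded and the affine parameter is comparable to $t$. The tidal curvature is thus integrable along every such geodesic. For all $n\in(2,4)$, the necessary conditions \cite{ck} for a strong singularity in the sense of Tipler \cite{tip} or Kr\'olak \cite{kr} therefore fail.

The next result gives the strength of the shock in terms of scalar invariants.

\begin{theorem}\label{shock}
For the solutions of Theorem \ref{exist}, the following limits hold as $t\to0$.

\noindent(i) If $2<n\le3$, then $R$ converges, while
\[
\frac{R_{ab}R^{ab}}{\psi^2}\to\frac{|\sigma_0|^2}{\phi_0^2},\qquad
\frac{C_{abcd}C^{abcd}}{\psi^2}\to\frac{2|\sigma_0|^2}{\phi_0^2}.
\]
(ii) If $3<n<4$, the Riemann tensor converges. With $\mu=\max(s,1-s)$ and $J_0=\lim J$,
\[
t^{2\mu}\,\nabla_cR_{ab}\nabla^cR^{ab}\to-\frac{|Q|^2}{\phi_0^2},
\]
where $Q=p_0\sigma_0$ for $n<7/2$, $Q=s(J_0\otimes J_0)^\circ/(N_0p_0)$ for $n>7/2$, and $Q$ is the sum of these two tensors for $n=7/2$.
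\end{theorem}

\begin{proof}
The Ricci components other than $\mathring R_{ij}$ are
\be\label{other}
\begin{gathered}
R_{\nu\nu}=\tfrac12(\bar R+\theta^2-|k|^2-r),\qquad R_{\nu i}=D^jk_{ij}-D_i\theta,\\
\gamma^{ij}R_{ij}=R_{\nu\nu}+r ,
\end{gathered}
\ee
and they converge. By (\ref{ric}), $\mathring R_{ij}=-\psi\sigma_{ij}/\phi+O(1)$.

The electric part of the Weyl tensor is $(\bar R_{ij}+\theta k_{ij}-k_{il}k^l{}_j)^\circ-\frac12\mathring R_{ij}$. The magnetic part is the curl of $k$, up to sign, and is bounded. The invariant $C_{abcd}C^{abcd}$ is eight times the difference of their squared norms. Since $|\psi|\to\infty$ for $s\geq1$, (i) follows.

For $s<1$ we have $\p_tY,\dot\phi\in\cO^0$, so $\psi$, $J$ and $\mathring R_{ij}$ converge. The quantities (\ref{other}) have bounded first derivatives, and $\mathring R_{ij}$ has bounded spatial derivatives. Hence
\[
\nabla_cR_{ab}\nabla^cR^{ab}=-\big|N^{-1}\p_t\mathring R+O(1)\big|^2+O(1).
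\]
From $t^sz-N^{-2}\Pi\in\cO^s$ and $t\p_t\Pi\to0$ we get $\p_t(1/z)=t^{s-1}(s/p_0+o(1))$. Also $N^{-1}\p_t\psi=-t^{-s}(p_0+o(1))$, and $z^{-1}\p_tJ=O(1)$. Differentiating (\ref{ric}) therefore gives
\be\label{dric}
\frac{\phi}{N}\,\p_t\mathring R=p_0\sigma_0\,t^{-s}+\frac{s}{N_0p_0}(J_0\otimes J_0)^\circ\,t^{s-1}+o(t^{-\mu}),
\ee
which proves (ii).
\end{proof}

At a given point, $\sigma_0$ and $J_0$ can be varied independently, because $J_0$ contains the first derivatives of $k_0$. Thus $\sigma_0\neq0$ and $Q\neq0$ at that point for an open dense set of data. For such data no $C^3$ extension of the metric can include the point, and for $n\le3$ no $C^2$ extension can.

For $3<n<4$, the two terms in (\ref{dric}) correspond through (\ref{I}) to powers $t^{n-1}$ and $t^{6-n}$ in $\gamma$. The first is produced by shear and the second by momentum density. As $\min(n-1,6-n)\le5/2$, the generic metric is not of class $C^{2,\alpha}$ for any $\alpha>1/2$.

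We can now locate the series (\ref{series}) within the general solution. Equations (\ref{EJ})--(\ref{ric}) hold in synchronous coordinates too, with $\Box\phi$ in place of $\hat\Box\phi$. For (\ref{series}), the left side of (\ref{ric}) contains no power of $t$ with exponent strictly between $0$ and $1$. If $a^{ij}e_{ij}\neq0$, the right side contains $t^{n-3}\sigma_0$ and $t^{4-n}(J_0\otimes J_0)^\circ$ with non-zero coefficients.

For $n\neq7/2$, comparing these powers in increasing order forces both $\sigma_0=0$ and $J_0=0$. For $n=7/2$, it forces $Q=0$. The condition $\sigma_0=0$ is the constraint on $b_{ij}$ found in \cite{act}. In the count made there, the five functions lost are recovered from the trace-free part of $c_{ij}$. That part is not free, however, since the last equation of (\ref{I}) fixes it at $t=0$. The series (\ref{series}) is therefore subject to at least five equations on the fifteen data of Section 2, and describes only a special subfamily.

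\section{Discussion}
For $3<n<4$, sudden singularities in $f(R)$ gravity occur in exact smooth solutions with the full set of free functions, and they form from open sets of regular data. This requires only $f'>0$ and $f''\neq0$ near the limiting curvature. In particular, the extension beyond the quadratic theory expected in \cite{act} holds there, with no condition on the sign of the squared mass of the scalar field.

For $2<n\le3$ the pressure singularity still exists and is stable, but a finite density requires a maximal singular hypersurface. Proposition \ref{sharp} shows that no faster power law is compatible with bounded scalar curvature and regular slices.

These results concern a fluid with no equation of state, as do those of \cite{b2,act}. The singular behaviour enters through the prescribed function $\phi$, and stability refers to perturbations of the Cauchy data and of $\phi$ within the admissible class. We do not claim that a given equation of state produces these singularities. Singularities at which $f'$ or $f''$ vanishes, or at which $R$ diverges, are also outside the present analysis.

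\end{document}
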